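\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title{\bf Completeness of the integral representations for the form factors of the 1+1 dimensional Sine-Gordon model}
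\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines all the solutions, with physical poles and exponential growth, of the twisted form factor equations of the Sine-Gordon model, in every charge sector. For all but countably many twists, an off-shell Bethe Ansatz integral puts them in bijection with towers of supersymmetric Laurent polynomials. At the other twists they are the limits of such integrals. The result covers the repulsive and attractive regimes, apart from the reflectionless couplings and, at each rational attractive coupling, finitely many twists modulo the integers. We also count the solutions of given spin and growth, and characterise the form factors of the field exponentials by their growth.
\end{abstract}

\tableofcontents

\section{Introduction}

In the bootstrap approach of Karowski, Weisz \cite{KW} and Smirnov \cite{Sbook}, an operator of a massive integrable quantum field theory is described by a tower of meromorphic functions, its form factors. These solve a system of functional equations built on the $S$-matrix. To describe the operators of the theory one must construct solutions, and then show that there are no others.

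For the Sine-Gordon model the first task has been carried out in several ways: by Smirnov's integrals \cite{Sbook}, by free fields \cite{Luk,LZ}, by the off-shell Bethe Ansatz, or $\mathcal K$-transform, \cite{BFKZ,BK}, and by fermions acting on towers of polynomials \cite{BBS,JMS}. Recently, Kozlowski and Simon \cite{KS} extended the $\mathcal K$-transform to the equations with a twist $\ga$, which govern the exponential $e^{\ii g\ga\Psi/2}$ of the field and its charged analogues. Their main theorem attaches a solution to every family of $p$-functions. They conjecture that the simplest family gives the exponential itself.

The second task has mostly been replaced by an assumption. For scalar $S$-matrices it is a question about polynomials \cite{CM}. For the soliton $S$-matrix, the countings of \cite{Scount,BBS} start from the assertion that all solutions are given by the known integrals. This is an explicit Ansatz in \cite{JMT}, which follows Nakayashiki's work on the rational case \cite{Nak}, and it is stated as a conjecture in \cite{JMMT}. The completeness theorems for the quantum Knizhnik--Zamolodchikov equation \cite{MT,Tar} work at a fixed number of particles and allow arbitrary periodic coefficients. They do not say which coefficients give the physical poles, the growth conditions and the residue equation.

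The aim of this work is to prove the converse of the theorem of \cite{KS}, for a suitably modified class of $p$-functions. Theorem \ref{thm:main} classifies the solutions. A limit in $\ga$ has to be allowed, and we show that it cannot be omitted at $\ga=0$. Theorem \ref{thm:count} counts the solutions of given spin and growth. Corollary \ref{cor:exp} shows that the tower conjectured in \cite{KS} is the only spinless one with its rate of growth.

The proof is a dimension count. We send the rapidities to infinity one after the other and record the leading exponents. A lemma on the two-particle equations forces these exponents to form two partitions, which bounds the dimension from above. This step is in the spirit of the difference conditions of Lepowsky and Wilson \cite{LW}. The integrals attain the bound for generic $\ga$, and dimension is not lost in a limit.

Section \ref{sec:boot} states the equations. Section \ref{sec:main} gives the main results and deduces them from two propositions. Section \ref{sec:exp} deals with the exponential of the field. Appendix \ref{app:asy} constructs the asymptotic expansions, Appendix \ref{app:up} proves the upper bound, and Appendix \ref{app:K} establishes the properties of the integrals.

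\section{The bootstrap equations of the Sine-Gordon model}\label{sec:boot}

\subsection{The $S$-matrix and the auxiliary functions}

Let $\xi=\pi g^2/(8\pi-g^2)>0$ and $\N=\{0,1,\dots\}$. We write $\be_{jk}=\be_j-\be_k$ and
\[
\ka=\frac{\pi}{\xi},\qquad \eta=\frac{1+\ka}{2},\qquad [\theta]=\sinh\ka\theta,\qquad
\Gamma=\Z+\ka\Z,\qquad \Gamma_+=\N+\ka\N,\qquad \LL=\ii\xi\N+2\pi\ii\N .
\]
The regime is repulsive for $\ka<1$ and attractive for $\ka>1$. As in \cite{KS}, we assume throughout that $\ka\notin\N$, that is $\ii\pi\notin\LL$.

The soliton $S$-matrix is $S=aR$, where $a(\theta)=\FF(\theta)/\FF(-\theta)$ and
\[
R=\begin{pmatrix}1&&&\\&b&c&\\&c&b&\\&&&1\end{pmatrix},\qquad
b(\theta)=\frac{[\theta]}{[\ii\pi-\theta]},\qquad c(\theta)=\frac{[\ii\pi]}{[\ii\pi-\theta]},
\]
\[
\FF(\theta)=-\ii\sinh\frac\theta2\,\exp\int_0^\infty\frac{\dd t}{t}\,
\frac{\sinh\frac{(\pi-\xi)t}{2}\,\sin^2\frac{(\theta-\ii\pi)t}{2}}{\cosh\frac{\pi t}{2}\,\sinh\frac{\xi t}{2}\,\sinh\pi t}.
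\]
For $\pm\Re\theta>0$, $R(\theta)$ is a power series in $e^{\mp\ka\theta}$. Its constant term is diagonal, equal to $1$ on equal indices and to $e^{\pm2\pi\ii\eta}$ on opposite ones.

We use the following standard facts \cite{KW,BFKZ,KS}. The function $\FF$ is meromorphic, with zeros and poles on $\ii\R$ only. In $0\le\Im\theta\le2\pi$ it is holomorphic and its only zeros, which are simple, are $0$ and $2\pi\ii$. One has $\FF(2\pi\ii-\theta)=\FF(\theta)$ and $\FF(\ii\pi)=1$. The integral gives $|\FF(\theta)|\asymp e^{\eta|\Re\theta|/2}$ at infinity in horizontal strips. The function
\begin{equation}\label{psi}
\psi(\theta)=\frac1{\FF(-\theta)\FF(\ii\pi+\theta)},
\end{equation}
denoted $a\phi$ in \cite{KS}, has its poles in $\LL\cup(-\ii\pi-\LL)$. The pole at $0$ is simple, and we call $\rho$ its residue. For some constant $c_0\ne0$,
\begin{equation}\label{psieq}
\psi(-\ii\pi-\theta)=\psi(\theta),\qquad \psi(\theta-2\pi\ii)=b(\theta)\psi(\theta),\qquad
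\psi(\theta)\psi(\theta+\ii\pi)=\frac{-c_0}{\sinh\theta\,[\theta+\ii\pi]} .
\end{equation}
It follows that $\chi=c\psi$ satisfies $\chi(\ii\pi-\theta)=\chi(\theta)$ and has its poles in $\LL\cup(\ii\pi-\LL)$.

\subsection{The axioms in the soliton/antisoliton sector}

Fix a twist $\ga\in\C$, a charge $q\in\Z$ and a spin $s$. Reversing all indices changes $(\ga,q)$ into $(-\ga,-q)$, so we take $q\ge0$. Throughout,
\[
n=2m+q,\qquad n_+=m+q,\qquad n_-=m .
\]
The unknowns are meromorphic functions $F_n$ on $\C^n$, $m\in\N$, with values in the dual of $(\C^2)^{\otimes n}$. The component $F_n^{\ve_1\dots\ve_n}$ vanishes unless $n_\pm$ of the indices equal $\pm$. When rapidities are permuted, the tensor factors move with them. Let $v^{\ve\ve'}$ be the basis covectors on two factors and $\mathsf C=v^{+-}+v^{-+}$. With $F_{q-2}=0$, the equations are
\begin{itemize}
\item[i)] $F_n(\dots,\be_j,\be_{j+1},\dots)=F_n(\dots,\be_{j+1},\be_j,\dots)\,S_{j\,j+1}(\be_{j\,j+1})$;
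\item[ii)] $F_n(\be_1+2\pi\ii,\be_2,\dots,\be_n)=F_n(\be_2,\dots,\be_n,\be_1)\,e^{\ii\pi\ga\sg_1^z}$;
\item[iii)] $F_n(\be_1+\theta,\dots,\be_n+\theta)=e^{(s+\ga q/2)\theta}F_n(\be_1,\dots,\be_n)$;
\item[iv)] $\displaystyle-\ii\Res_{\be_1=\be_2+\ii\pi}F_n=\mathsf C_{12}\otimes F_{n-2}(\be_3,\dots,\be_n)\big\{1-e^{\ii\pi\ga\sg^z_1}S_{2n}(\be_{2n})\cdots S_{23}(\be_{23})\big\}$.
\end{itemize}
In \cite{KS} the twist carries a further scalar $e^{2\pi\ii\omega}$. Nothing is lost by dropping it. Indeed, express $F_n(\be_1,\be_2,\dots)$ through $F_n(\be_2,\be_1-2\pi\ii,\dots)$ by i) and ii), and apply iv) to both. Crossing symmetry gives $(1-e^{4\pi\ii\omega})F_{n-2}=0$, and a sign is absorbed by $\ga\to\ga+1$.

A completeness statement needs a precise class of functions. Call a meromorphic function on $\C^n$ \emph{moderate} if, on each slab $\max_j|\Im\be_j|\le H$, it becomes holomorphic and $O(e^{K\|\be\|})$, for some $K$, after multiplication by finitely many factors $\be_{jk}-\ii\theta$ with $\theta\in\R$. By the maximum principle, superfluous factors can be removed. We require:
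\begin{itemize}
\item[a)] Each $F_n$ is moderate.
\item[b)] The only poles $\be_{12}=\ii\theta$ with $0\le\theta\le\pi$ are simple ones at $\theta=\pi-r\xi$, for integers $0\le r<\ka$. For $r\ge1$ the residue has the breather form $(v^{+-}+(-1)^rv^{-+})_{12}\otimes(\cdots)$.
\item[c)] For some $\ell$ independent of $n$, $F_n=O(e^{\ell|\be_1|})$ as $\be_1\to\pm\infty$, the other rapidities being real and fixed.
\end{itemize}
We denote by $\cS_s$ the space of towers $(F_n)$ satisfying i)--iv) and a)--c), and call them \emph{solutions}. Breather form factors are residues of the $F_n$ \cite{BK,KS}, so they need no separate classification. A single function satisfying i)--iii), a) and b) is \emph{minimal} if it has no pole at $\be_{12}=\ii\pi$. By iv), the first non-zero member of a solution is minimal.

\section{Main results: classification of the form factors}\label{sec:main}

\subsection{The supersymmetric $p$-function problem}

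Let $\cP_s$ be the space of sequences $f=(f_m)_{m\in\N}$ of Laurent polynomials $f_m(x_1,\dots,x_m\,|\,y_1,\dots,y_{m+q})$ with the following properties. They are symmetric in $x$ and in $y$ and homogeneous of degree $s$. The powers of each variable are bounded uniformly in $m$. Finally,
\begin{equation}\label{susy}
f_m(z,x\,|-z,y)=f_{m-1}(x\,|\,y).
\end{equation}
For $d=(d_+,d_-)\in\Z^2$, let $\cP_s(d)$ be the subspace where the degree is at most $d_-$ in each $x_a$ and at most $d_+$ in each $y_b$. Define integers $N_m(d,s)$ by the series in $t^{-1}$
\begin{equation}\label{char}
\sum_sN_m(d,s)\,t^s=\frac{t^{\,n_+d_++n_-d_--n_+n_-}}{\prod_{k=1}^{n_+}(1-t^{-k})\prod_{k=1}^{n_-}(1-t^{-k})}.
\end{equation}
For fixed $d$ and $s$ they vanish when $m$ is large.

\begin{lemma}\label{lem:P}
If $d_++d_-\ge0$, then $\dim\cP_s(d)=\sum_mN_m(d,s)$.
\end{lemma}

\begin{proof}
By \eqref{susy}, the first non-zero $f_m$ is $\prod(x_a+y_b)$ times a Laurent polynomial, symmetric in $x$ and in $y$, of degree at most $d_--n_+$ in $x_a$ and $d_+-n_-$ in $y_b$. These are counted by \eqref{char}. To see that they all occur, we use a variant of the determinant of Moens and Van der Jeugt \cite{MJ}. Take finite sets of integers $I\subset(-\infty,d_--q)$ and $J\subset(-\infty,d_++q)$ with $|J|=|I|+q$, and set
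\[
f_m=\frac{\prod_{a,b}(x_a+y_b)}{\prod_{a<a'}(x_{a'}-x_a)\prod_{b<b'}(y_{b'}-y_b)}\,
\det\begin{pmatrix}\Big(\dfrac{(-x_a/y_b)^{d_--q}}{x_a+y_b}\Big)_{a,b}&(x_a^i)_{a,\,i\in I}\\[3mm](y_b^j)_{j\in J,\,b}&0\end{pmatrix}.
\]
Setting $x_1=z=-y_1$ gives \eqref{susy}. The powers of each variable are bounded uniformly in $m$. The degree bounds hold, the one in $y_b$ because $d_++d_-\ge0$. The sequence vanishes for $m<|I|$. For $m=|I|$ it equals $\pm\prod(x_a+y_b)$ times an arbitrary product of two Laurent Schur polynomials of the allowed degrees.
\end{proof}

\subsection{The integral transform}

Let $P(u_1,\dots,u_m)$ be an antisymmetric Laurent polynomial in the $e^{u_a}$. If the minus signs among $\ve_1,\dots,\ve_n$ are at the positions $k_1<\dots<k_m$, put
\begin{equation}\label{int}
\cI_\ga[P]^{\ve_1\dots\ve_n}=\frac{e^{\frac\ga2\sum_j\be_j}}{(-2\pi\rho^2e^{\ii\pi\ga/2})^m\,c_0^{m(m-1)/2}}
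\int_{\mathscr C^m}\dd^mu\;P(u)\prod_{a<b}[\ii\pi-u_{ab}]\prod_{a=1}^me^{-\ga u_a}K_{k_a}(u_a),
\end{equation}
where
\[
K_k(u)=\prod_{j<k}\psi(\be_j-2\pi\ii-u)\cdot\chi(\be_k-u)\cdot\prod_{j>k}\psi(\be_j-u).
\]
The contour $\mathscr C$ runs from $-\infty$ to $+\infty$, above the sets $\be_j-\LL$ and below the sets $\be_j-\ii\pi+\LL$. We write $\Phi_\ga[P]=\prod_{j<k}\FF(\be_{jk})\,\cI_\ga[P]$.

Writing out the components of the off-shell Bethe vector turns the transform of a function $p$ in \cite{KS} into $\Phi_\ga[P]$, with $P$ a constant multiple of $p\prod_{a<b}\sinh u_{ab}$. We shall not ask $P$ to be divisible by this product. Instead, we confine the powers of $e^{u_a}$ to a window of $n$ consecutive integers.

Fix $\delta\in\Z$ and put
\[
h=\delta-\frac{q-1}2,\qquad \zeta=\ga+\eta q-\delta,\qquad
L_j(u)=e^{h(u-\be_j)}\prod_{l\ne j}\frac{\sinh\frac12(u-\be_l)}{\sinh\frac12\be_{jl}} .
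\]
The $L_j$ form the Lagrange basis, with nodes $\be_j$, for the window of powers $\delta-m-q+1,\dots,\delta+m$. With $z_j=e^{\be_j}$ and $f\in\cP_s$, define
\begin{equation}\label{Pf}
P_f=\sum_{M=\{j_1<\dots<j_m\}}f_m(z_M\,|\,z_{M^c})\prod_{a<b}\sinh\be_{j_aj_b}\;\det\big(L_{j_a}(u_b)\big),
\qquad \Psi_\ga[f]=\big(\Phi_\ga[P_f]\big)_{m\in\N}.
\end{equation}
The sum is symmetric in the $z_j$ and has at most simple poles at $z_j=z_l$, so it is a Laurent polynomial in them. Up to normalisation, the $P_f$ are towers of the kind used in \cite{Scount,JMMT,JMS}; see \eqref{link}. The integrals converge for $-\ka<\Re\zeta<1+\ka$, and are defined elsewhere by meromorphic continuation in $\ga$.

\subsection{The general solution}

Call $\ga$ \emph{resonant} if $\ga+\eta q\in\Gamma$. We consider two cases.
\begin{itemize}
\item[(A)] Either $\ka<1$, or $\ga$ is not resonant. Here $\delta$ is any integer with $|\Re\zeta|<1$. The choice $\delta=\lfloor\Re\ga+\eta q\rfloor$ makes all the integrals converge near $\ga$.
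\item[(B)] $\ka>1$ is irrational and $\ga+\eta q=k+\ka k'$ with $k,k'\in\Z$. Here $\delta=\lfloor k+(\ka-\lfloor\ka\rfloor)k'\rfloor$.
\end{itemize}
Only the resonant twists at rational $\ka>1$ are left out. For each such $\ka$ they are finite in number modulo $\Z$.

\begin{theorem}\label{thm:main}
Assume \textup{(A)} or \textup{(B)}. A tower $(F_n)$ is a solution of spin $s$ if and only if there are finitely many $f^{(k)}\in\cP_s$, $k\in\Z$, such that for every $n$
\begin{equation}\label{limit}
F_n=\lim_{\ga'\to\ga}\sum_k(\ga'-\ga)^k\,\Psi_{\ga'}[f^{(k)}]_n .
\end{equation}
Every non-zero minimal function is the first non-zero member of a solution. For each $\xi$ there is a countable set of twists outside which $\Psi_\ga:\cP_s\to\cS_s$ is an isomorphism for all $q$ and $s$.
\end{theorem}

\begin{theorem}\label{thm:count}
Assume \textup{(A)}, or \textup{(B)} with $k'=0$. Let $\ell\in\R$ and
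\[
\lambda_\pm=\pm\tfrac12(\ga+\eta q)-\tfrac12\eta,\qquad d_\pm=\lfloor\ell-\Re\lambda_\pm\rfloor .
\]
If $d_++d_-\ge0$, the solutions of spin $s$ such that $F_n=O(e^{\ell\be_1})$ as $\be_1\to+\infty$, for all $n$, form a space of dimension $\sum_mN_m(d,s)$.
\end{theorem}

Both theorems apply to the neutral local fields, $\ga=q=0$, whenever $\xi>\pi$ or $\xi/\pi$ is irrational.

\subsection{Proof of the theorems}

Put $G_n=F_n/\prod_{j<k}\FF(\be_{jk})$. Appendix \ref{app:asy} shows that, as $\Re\be_1\to+\infty$, $G_n$ has an asymptotic expansion in terms $\be_1^ke^{\mu\be_1}$. We call these $\mu$ its \emph{exponents}. Each exponent lies in $\mu-\ka\N$ for an exponent $\mu$ which carries no power of $\be_1$ and belongs to $\ve\ga/2-\eta n_{-\ve}+\Z$, with $\ve=\pm$. For $d_--d_+=\delta$, set
\[
e_\ve=\frac{\ve\ga}2-\eta n_{-\ve}+d_\ve,\qquad E_n(\ga,d)=(e_+-\Gamma_+)\cup(e_--\Gamma_+).
\]
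Then $e_+-e_-=\zeta$ and $e_\ve+\eta(n-1)/2=\lambda_\ve+d_\ve$. Let $\cS_s(d)$ be the space of solutions such that, for all $n$, the exponents of $G_n$ lie in $E_n(\ga,d)$. By c), every solution lies in $\cS_s(d)$ when $d_\pm$ are large. For $d$ as in Theorem \ref{thm:count}, $\cS_s(d)$ is exactly the space described there, and $\delta=d_--d_+$ is as required in (A) or (B).

The next two propositions are proved in Appendices \ref{app:up} and \ref{app:K}.

\begin{prop}\label{prop:up}
Assume \textup{(A)} or \textup{(B)}, and $d_--d_+=\delta$. The minimal $n$-particle functions of spin $s$ with exponents in $E_n(\ga,d)$ form a space of dimension at most $N_m(d,s)$.
\end{prop}

\begin{prop}\label{prop:K}
Let $d_--d_+=\delta$ and $V=\cP_s(d)$.
\begin{enumerate}
\item For $f\in V$, each $\Psi_\ga[f]_n$ is meromorphic in $\ga\in\C$. Away from the poles, \textup{i)--iv), a)} and \textup{b)} hold, with bounds locally uniform in $\ga$.
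\item Let $f(\ga')$ be a $V$-valued Laurent polynomial in $\ga'-\ga$, and let $\Psi_{\ga'}[f(\ga')]_n$ be regular at $\ga'=\ga$. Its value there has exponents in $E_n(\ga,d)$. It is also $O(e^{\ell'|\be_1|})$ as $\be_1\to\pm\infty$, with $\ell'$ independent of $n$.
\item For some $\ga$ and all large $n_0$, the map $f\mapsto(\Psi_\ga[f]_n)_{n\le n_0}$ is injective on $V$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:count}]
Let $d_++d_-\ge0$ and $D=\sum_mN_m(d,s)$. Filter $\cS_s(d)$ by the position of the first non-zero member. Proposition \ref{prop:up} gives $\dim\cS_s(d)\le D$.

Choose $n_0$ as in Proposition \ref{prop:K}(3), so large that $N_m(d,s)=0$ for $n>n_0$. By Lemma \ref{lem:P}, $V$ has a basis $f^1,\dots,f^D$. Some $D\times D$ determinant of values of the components of the $\Psi_{\ga'}[f^i]_n$, $n\le n_0$, is a non-zero meromorphic function of $\ga'$. Multiply the $f^i$ by a power of $\ga'-\ga$ so that these truncated towers are regular at $\ga$. If their values at $\ga$ obey a linear relation, replace one $f^i$ occurring in it by the corresponding combination divided by $\ga'-\ga$. This lowers the order of vanishing of the determinant by one, so the procedure stops. We obtain $D$ families $f^i(\ga')$ whose truncated towers are regular and linearly independent at $\ga$.

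The members with $n>n_0$ are then regular too. Otherwise, take the least $n$ at which a pole in $\ga'$ occurs. The leading Laurent coefficient satisfies i)--iii), a) and b). It has no pole at $\be_{12}=\ii\pi$, because the right side of iv) is regular at $\ga$. Its exponents lie in $E_n(\ga,d)$ by Proposition \ref{prop:K}(2). Hence it vanishes by Proposition \ref{prop:up}, a contradiction.

By Proposition \ref{prop:K}, any limit \eqref{limit} that exists is a solution, and the $D$ limits just constructed lie in $\cS_s(d)$. They are therefore a basis of it. This proves \eqref{limit} and Theorem \ref{thm:count}. Since $\dim\cS_s(d)=D$, the bound of Proposition \ref{prop:up} is attained, for each $n$, by first members of solutions. Every minimal function has exponents in $E_n(\ga,d)$ for large $d_\pm$, so it is such a member.

Finally, remove the resonant twists, the poles of the transforms, and the zeros of the initial determinants, for all $q,d,s$. This is a countable set. Outside it, $\Psi_\ga:\cP_s(d)\to\cS_s(d)$ is injective, hence bijective, for all $d$ with $d_--d_+=\delta$ and $d_++d_-\ge0$.
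\end{proof}

\section{The exponential of the field and its charged analogues}\label{sec:exp}

Take $\delta=0$. The constant sequence $f=1$ gives $P_f=\prod_{a<b}\sinh u_{ab}$, since this product lies in the window and has the right values at the nodes. Thus $\Psi_\ga[1]$ is the tower that Conjecture 4.1 of \cite{KS} assigns to $e^{\ii g\ga\Psi/2}$ for $q=0$, and to the soliton creating operators of \cite{LZ} for $q>0$.

\begin{cor}\label{cor:exp}
Assume \textup{(A)}, or \textup{(B)} with $k'=0$. Let $|\Re\ga+\eta q|<1$ and $\max\Re\lambda_\pm\le\ell<1+\min\Re\lambda_\pm$. The solutions that are $O(e^{\ell\be_1})$ as $\be_1\to+\infty$, graded by spin, have the character
\[
\prod_{k\ge1}\frac1{1-t^{-k}}
\]
of one chiral boson. Those of spin zero are the multiples of $\Psi_\ga[1]$.
\end{cor}

\begin{proof}
Here $d=(0,0)$. Sum \eqref{char} over $m$ by the Durfee rectangle identity. The tower $\Psi_\ga[1]$ is given by convergent integrals in this range. It lies in $\cS_0(0,0)$, and its member with $m=0$ is non-zero.
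\end{proof}

For $q=0$, this says that the axioms, $F_0=1$ and the growth rate $|\Re\ga|/2-(1+\pi/\xi)/4$ determine all the form factors. Any two constructions with these properties agree for every number of particles. Uniqueness stops at the end of the range: for $\ga=1$ the same growth rate gives $d=(0,1)$, and Theorem \ref{thm:count} gives two spinless solutions.

The corollary also shows that the limit in \eqref{limit} is needed. At $\ga=q=0$ it identifies $\Psi_0[1]$ with the identity operator, so $\cI_0[1]=0$ for $n=2$. The window is then spanned by $1$ and $e^u$. Hence all the $\Psi_0[f]_2$ are scalar multiples of the single covector $\cI_0[e^u]$. However, with $y=\be_{12}-\ii\pi$, both
\[
\FF(\be_{12})\frac{e^{(\be_1+\be_2)/2}}{\cosh(\ka y/2)}\,(v^{+-}-v^{-+})\qquad\text{and}\qquad
\FF(\be_{12})\frac{\sinh(y/2)}{\sinh(\ka y/2)}\,(v^{+-}+v^{-+})
\]
are minimal, so both belong to solutions. Therefore $\Psi_0$ is not onto.

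\section{Conclusion}

We have shown that the $\mathcal K$-transform, completed by limits in the twist, produces every solution of the Sine-Gordon bootstrap, and we have counted the solutions. The reflectionless couplings were not considered. The resonant twists at rational $\pi/\xi>1$ remain open: there, our argument does not give the inequality \eqref{three}. Corollary \ref{cor:exp} characterises the conjectured form factors within the bootstrap. It does not identify them with a field constructed from the Lagrangian.

\appendix

\section{Asymptotic expansions at large rapidity}\label{app:asy}

\subsection{One variable}

\begin{lemma}\label{lem:exp}
Let $\mathcal B$ be a Banach space and $g$ a $\mathcal B^N$-valued holomorphic function on a right half-plane, which is $O(e^{K\Re t})$ for $0\le\Im t\le2\pi$. Suppose that
\[
g(t+2\pi\ii)=g(t)\Big(D_0+\sum_{k\ge1}D_ke^{-k\ka t}\Big),\qquad D_0=\operatorname{diag}(e^{2\pi\ii\alpha_1},\dots,e^{2\pi\ii\alpha_N}),
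\]
where the series of bounded operators converges in norm. Then $g\sim\sum_\mu g_\mu(t)e^{\mu t}$ in every horizontal strip, with polynomials $g_\mu$ of degree at most $(K-\Re\mu)/\ka$.

Call an exponent $\mu$ \emph{primary} if no $\mu+k\ka$ with $k\ge1$ is an exponent. For such $\mu$, $g_\mu$ is constant, and its $i$-th component vanishes unless $\mu\in\alpha_i+\Z$. If there are no exponents, then $g=0$.
\end{lemma}

\begin{proof}
Suppose that $g$ is an exponential polynomial plus a remainder $r=O(e^{K_1\Re t})$. Then $r(t+2\pi\ii)-r(t)D_0$ is an exponential polynomial plus $O(e^{(K_1-\ka)\Re t})$. The operator on the left maps the polynomial multiples of each $e^{\mu t}$ onto themselves. After subtracting an exponential polynomial from $r$, we may thus assume that only the $O$ term is present.

Take the $i$-th component. Choose $K_2\in(K_1-\ka,K_1-\ka/2)$ and $\alpha\in\alpha_i+\Z$ with $-1<K_2-\Re\alpha<0$. In the variable $z=e^t$, the function $e^{-\alpha t}r_i(t)$ is holomorphic outside a disc and a ray, with a jump $O(|z|^{K_2-\Re\alpha})$ across the ray. The Cauchy transform of the jump obeys the same bound; near the ray one sees this by rotating the ray. The difference is single-valued and of polynomial growth, so it is a polynomial in $z$ plus $O(1/z)$. The remainder is thereby improved to $O(e^{(K_1-\ka/2)\Re t})$, in one period strip and then, by the equation, in every strip. Iteration gives the expansion.

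The coefficients satisfy
\[
e^{2\pi\ii\mu}g_\mu(t+2\pi\ii)-g_\mu(t)D_0=\sum_{k\ge1}g_{\mu+k\ka}(t)D_k ,
\]
which yields the assertions on degrees and on primary exponents. Lastly, the equation shows that $g$ is of exponential type in a half-plane. If it decays faster than every exponential on the real axis, it vanishes by the Phragm\'en--Lindel\"of principle.
\end{proof}

\subsection{Exponents and pair exponents}

A \emph{reduced function} with twists $\alpha_\pm$ is a moderate covector-valued function $G$, with $n_\pm$ indices $\pm$, which satisfies b), i) with $R$ in place of $S$, and ii) with $T_1=\operatorname{diag}(e^{2\pi\ii\alpha_+},e^{2\pi\ii\alpha_-})$ in place of $e^{\ii\pi\ga\sg_1^z}$. We also ask that a common shift by $\theta$ multiplies it by $e^{w\theta}$, and call $w$ its degree. Here $n_\pm$ are arbitrary. We call $G$ minimal if it has no pole at $\be_{12}=\ii\pi$.

As $-S(0)$ is the permutation, i) forces $F_n=0$ on $\be_{12}=0$. Hence $G_n$ is a reduced function, with $\alpha_\pm=\pm\ga/2$ and $w=s+\ga q/2$.

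A reduced function satisfies
\begin{equation}\label{qkz}
G(\be_1+2\pi\ii,\be_2,\dots,\be_n)=G(\be)\,R_{21}(\be_{21})\cdots R_{n1}(\be_{n1})\,T_1 .
\end{equation}
Apply Lemma \ref{lem:exp} with $t=\be_1-\max_{j\ge2}|\Re\be_j|$. For $\mathcal B$, take the functions of $(\be_2,\dots,\be_n)$ on a slab, with an exponentially weighted supremum norm, after clearing the poles in these variables. We obtain an expansion as $\Re\be_1\to+\infty$. Its coefficients are moderate, and inherit from $G$ the restrictions on poles and residues. A primary exponent that occurs in a component with first index $\ve$ satisfies
\begin{equation}\label{class}
\mu\in\alpha_\ve-\eta n_{-\ve}+\Z .
\end{equation}
There is a similar expansion at $-\infty$, with $\eta$ and $\ka$ replaced by $-\eta$ and $-\ka$.

Shifting both $\be_1$ and $\be_2$ by $2\pi\ii$ produces only $R$-matrices between these two variables and the others. So $G(\be_1+t,\be_2+t,\be_3,\dots)$ also has an expansion as $\Re t\to+\infty$. We call its exponents \emph{pair exponents}.

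\begin{lemma}\label{lem:pair}
Let $G$ be a minimal reduced function and $n\ge2$.
\begin{enumerate}
\item Let $\mu$ be a primary exponent. The part of its coefficient with first index $\ve$ is a minimal reduced function $G'$ of $\be_2,\dots,\be_n$. It has degree $w-\mu$, and $\alpha_{-\ve}$ is replaced by $\alpha_{-\ve}+\eta$. If $\mu'$ is an exponent of the components of $G'$ beginning with $\ve'$, then $\mu+\mu'$ is a pair exponent of the components of $G$ beginning with $\ve\ve'$.
\item Let $\sg$ be a primary pair exponent. For fixed real $\be_3,\dots,\be_n$ and fixed $\ve_3,\dots,\ve_n$, its coefficient is a minimal reduced function $H(\be_1,\be_2)$ of degree $\sg$. Every exponent of a component of $H$ is an exponent of the corresponding component of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a primary exponent only the constant terms of the $R$-matrices between distant rapidities contribute. Extracting the coefficient in i) and ii) therefore gives i) and ii) for $G'$ and $H$, with twists changed by powers of $e^{2\pi\ii\eta}$. For $G'$ the only extra matrix is $R_{12}(\be_{12}-2\pi\ii)$, whence the stated change. Condition b) for $G'$ is inherited from $G$, after transporting it from $\be_{12}$ to $\be_{23}$ by ii).

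The remaining claims say that the two expansions commute. Put $\be_1=x+y$ and $\be_2=y$. The coefficients in \eqref{qkz} are bounded uniformly for large $\Re y$. Thus the expansion in $x$ holds with coefficients and remainders that are $O(e^{K\Re y})$. Cut it at order $e^{-Nx}$. Let $\mathcal B$ be the space of functions on $[1,\infty)$ of the form $\sum c_{\mu k}x^ke^{\mu x}+O(e^{-Nx})$. Here the sum is over the terms that occur and their products with powers of $e^{-\ka x}$, with $\Re\mu>-N$, and $N$ is generic. The norm controls the $c_{\mu k}$ and the remainder. Then $G$ is a $\mathcal B$-valued function of $y$ of exponential growth, and $e^{-\ka x}$ acts boundedly on $\mathcal B$. Lemma \ref{lem:exp} applies in $y$. Since evaluation at $x$ and the coefficients $c_{\mu k}$ are continuous on $\mathcal B$, both orders of expansion give the same double series.
\end{proof}

\section{Proof of the upper bound}\label{app:up}

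\subsection{The two-particle equations}

\begin{lemma}\label{lem:two}
Let $H\ne0$ be a minimal reduced function of two variables, of degree $\sg$. It has exponents $\mu,\mu'$ for which one of the following holds.
\begin{enumerate}
\item $\sg=\mu+\mu'$.
\item The two indices are opposite and $\sg=\mu+\mu'+\ka$. If moreover $\mu=\mu'$ is primary, it occurs in both $H^{+-}$ and $H^{-+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For equal indices, $H$ is symmetric and quasi-periodic, and it is entire by b). Being of exponential growth, it is a finite symmetric sum of terms $e^{\mu\be_1+\mu'\be_2}$. So (1) holds.

For opposite indices, put $\theta=\be_{12}$ and $y=\theta-\ii\pi$. By ii), there are a function $\varphi$ and a constant $\tau\ne0$ such that
\[
H^{+-}=e^{\sg(\be_1+\be_2)/2}\varphi(y),\qquad H^{-+}=\tau e^{\sg(\be_1+\be_2)/2}\varphi(-y).
\]
Since
\[
c+b=\frac{\sinh\frac\ka2(\ii\pi+\theta)}{\sinh\frac\ka2(\ii\pi-\theta)},\qquad
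c-b=\frac{\cosh\frac\ka2(\ii\pi+\theta)}{\cosh\frac\ka2(\ii\pi-\theta)},
\]
equation i) says that the two functions
\[
g_\pm(\theta)=e^{\pm\ka y/2}\varphi(y)-\tau e^{\mp\ka y/2}\varphi(-y)
\]
are even in $\theta$. They are holomorphic for $0\le\Im\theta\le\pi$. Indeed, there is no pole at $y=0$, and the form of the residues in b) cancels the poles at $y=-\ii r\xi$.

Define $\widehat\varphi(p)=\int_\R\varphi(y)e^{py}\dd y$ by continuing the integrals over $\R_+$ and $\R_-$ separately in $p$. Let $\cA=\{\sg/2-\mu\}$, where $\mu$ runs over the exponents of $H$. The poles of the first integral are exactly the points of $\cA$ that come from $H^{+-}$. The poles of the second are exactly the points of $-\cA$ that come from $H^{-+}$. A primary exponent gives a simple pole. By the Riemann--Lebesgue lemma, $\widehat\varphi(p)\to0$ as $|\Im p|\to\infty$, uniformly in vertical strips.

Transform $g_\pm$ in the same way and move the line of integration to $\Im\theta=\pi$. It follows that $e^{\ii\pi p}\{\widehat\varphi(\pm\frac\ka2+p)-\tau\widehat\varphi(\pm\frac\ka2-p)\}$ is even in $p$. Equivalently,
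\[
(e^{\ii\pi p}+\tau e^{-\ii\pi p})\,\widehat\varphi(\pm\tfrac\ka2+p)\quad\text{is even in }p .
\]
The prefactor is the same for both signs. Eliminating it gives
$\widehat\varphi(\frac\ka2+p)\widehat\varphi(-\frac\ka2-p)=\widehat\varphi(\frac\ka2-p)\widehat\varphi(-\frac\ka2+p)$. Hence the even function
\[
U(p)=\widehat\varphi(p)\,\widehat\varphi(-p)
\]
has period $\ka$.

If $\cA$ meets $-\cA$, then (1) holds. Suppose it does not. As $H$ has an exponent, $\widehat\varphi$ has a pole, and $U\not\equiv0$. Since $U$ is periodic and tends to zero vertically, it has a pole $p_0$. Then $p_0+\ka\Z\subset\cA\cup(-\cA)$. Real parts are bounded below on $\cA$, so this progression starts in $-\cA$ and ends in $\cA$. It therefore contains a point $p\in\cA$ with $\ka-p\in\cA$. Writing $p=\sg/2-\mu$ and $\ka-p=\sg/2-\mu'$ gives $\sg=\mu+\mu'+\ka$.

If $\mu=\mu'$, then $p=\ka/2$. The function $U$ is even about this point, so its pole is at least double. If $\mu$ is primary, this requires poles of $\widehat\varphi$ at both $\ka/2$ and $-\ka/2$.
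\end{proof}

\subsection{The leading exponents}

Choose a total order $\prec$ on the additive group $\C$ such that
\begin{equation}\label{order}
1\succ0,\qquad\ka\succ0,\qquad-1\prec\zeta\prec1,\qquad\text{and}\quad\ka\prec1\ \text{ if $\ga$ is resonant}.
\end{equation}
In case (A), order by the real part and then by the imaginary part. In case (B), pull this order back by a $\mathbb Q$-linear automorphism of $\C$ which fixes $1$ and sends $\ka$ to $\ka-\lfloor\ka\rfloor$. The order then differs from that of the sizes of the terms. This is harmless, because Lemmas \ref{lem:pair} and \ref{lem:two} involve no order.

Let $G\ne0$ be a minimal reduced function. Its exponents lie in finitely many cones $\mu-\Gamma_+$, so there is a largest one, $\mu_1$. It is primary. Put $\ve_1=+$ if $\mu_1$ occurs in a component with first index $+$, and $\ve_1=-$ otherwise. Let $G'\ne0$ be the coefficient given by Lemma \ref{lem:pair}(1).

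\begin{lemma}\label{lem:step}
Let $\mu'$ be an exponent of the components of $G'$ beginning with $\ve'$. Then $\mu'\preceq\mu_1+\ka$, with strict inequality if $\ve_1=-$. If $\ve'=\ve_1$, then $\mu'\preceq\mu_1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:pair}(2) and \ref{lem:two}, every primary pair exponent is $\preceq2\mu_1+\ka$. So is every pair exponent, and in particular $\sg=\mu_1+\mu'$. If $\sg\succ2\mu_1$, then $\sg$ is primary and the second alternative of Lemma \ref{lem:two} must hold; thus $\ve'\ne\ve_1$. If $\sg=2\mu_1+\ka$, both exponents in that alternative equal $\mu_1$. Then $\mu_1$ occurs with first index $+$, and $\ve_1=+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Starting from $G^{(0)}=G_n$, repeat the passage $G^{(j)}=(G^{(j-1)})'$. This gives a sequence $(\mu_j,\ve_j)_{1\le j\le n}$ with $\sum\mu_j=s+\ga q/2$, and a final non-zero number. Order such sequences lexicographically, with $+$ above $-$. If two functions have the same sequence, the combination that cancels the final number is zero or has a smaller sequence. It is thus enough to show that at most $N_m(d,s)$ sequences occur.

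Let $o_j$ be the number of $l<j$ with $\ve_l\ne\ve_j$, and $i_j=j-o_j$ the rank of $j$ among the positions of sign $\ve_j$. Put
\[
\nu_j=\mu_j-\ka o_j,\qquad \varkappa_j=\mu_j-\ka j=\nu_j-\ka i_j .
\]
By \eqref{class} and Lemma \ref{lem:pair}(1), $\mu_j\in\ve_j\ga/2+\eta o_j-\eta(n_{-\ve_j}-o_j)+\Z$. Since $2\eta=1+\ka$, this means $\nu_j\in e_{\ve_j}+\Z$. Lemma \ref{lem:step} gives
\begin{equation}\label{keys}
\varkappa_j-\varkappa_{j+1}\ \begin{cases}\succeq\ka&\text{if }\ve_j=\ve_{j+1},\\ \succeq0&\text{if }(\ve_j,\ve_{j+1})=(+,-),\\ \succ0&\text{if }(\ve_j,\ve_{j+1})=(-,+).\end{cases}
\end{equation}

If $j$ is the first position of sign $\ve$, then $\nu_j=\varkappa_j+\ka\preceq\mu_1\preceq\max(e_+,e_-)\prec e_\ve+1$, by \eqref{order}. Hence $\nu_j\in e_\ve-\N$.

Let $j<j'$ be successive positions of sign $\ve$. We claim that the integer $\nu_j-\nu_{j'}=\varkappa_j-\varkappa_{j'}-\ka$ is non-negative. Unless $j'=j+2$, there are two equal adjacent signs among $\ve_j,\dots,\ve_{j'}$, and \eqref{keys} proves the claim. For $j'=j+2$ the claim reads
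\begin{equation}\label{three}
\mu_{j+2}\preceq\mu_j+\ka .
\end{equation}
If $\ga$ is resonant, \eqref{keys} and \eqref{order} give $\nu_j-\nu_{j+2}\succ-\ka\succ-1$, which suffices.

If $\ga$ is not resonant, then $\mu_j-\mu_{j+1}\notin\Gamma$. Consider the primary exponents of $G^{(j)}$. Those occurring with first index $\ve$ lie in $\mu_j-\N$, by \eqref{class} and Lemma \ref{lem:step}. The others lie in $\mu_{j+1}-\N$, by \eqref{class} and maximality. So all exponents of $G^{(j)}$ lie in $(\mu_j-\Gamma_+)\cup(\mu_{j+1}-\Gamma_+)$. For some $k\in\N$, $\mu_{j+1}+\mu_{j+2}+k\ka$ is a primary pair exponent of $G^{(j)}$. By Lemmas \ref{lem:pair}(2) and \ref{lem:two}, it equals $\mu+\mu'$ or $\mu+\mu'+\ka$ for two exponents of $G^{(j)}$. As $\mu_{j+2}\in\mu_j+\Gamma$, one of them lies in each cone. This proves \eqref{three}.

Thus, for each $\ve$, the integers $e_\ve-\nu_j$ at the positions of sign $\ve$ are non-negative and non-decreasing. They form a partition $\pi_\ve$ with at most $n_\ve$ parts. The two partitions determine the numbers $\varkappa_j$ together with their signs, and \eqref{keys} determines their positions. So they determine the sequence. Finally $\sum o_j=n_+n_-$, and the relation $\sum\mu_j=s+\ga q/2$ becomes
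\[
s=n_+d_++n_-d_--n_+n_--|\pi_+|-|\pi_-| .
\]
There are $N_m(d,s)$ such pairs of partitions.
\end{proof}

\section{Properties of the integral transform}\label{app:K}

We prove Proposition \ref{prop:K}. The verification of i)--iv) follows the pattern of \cite{Sbook,BK,KS}. We give it because our polynomials are not covered by \cite{KS}. Below, $P$ is an antisymmetric polynomial in the window, with constant coefficients. The symmetric periodic coefficients of $P_f$ are then inserted by linearity.

\subsection{Analytic continuation}

The integral \eqref{int} is a finite sum of products of integrals $\int K_k(u)e^{\alpha u}\dd u$. The poles of $K_k$ lie in
\[
\begin{array}{lll}
\be_j-2\pi\ii-\LL\quad(j<k),&\be_j-\LL\quad(j\ge k),&\text{below the contour},\\
\be_j-\ii\pi+\LL\quad(j\le k),&\be_j+\ii\pi+\LL\quad(j>k),&\text{above the contour}.
\end{array}
\]
Each variable may be integrated over its own contour separating these sets. Straightening the contour crosses finitely many poles, so the integral is meromorphic in $\be$. It is singular only where a lower pole meets an upper one, that is for
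\begin{equation}\label{pinch}
\be_{jl}\in\ii\pi\pm\LL,\qquad j<l .
\end{equation}
On a slab, at a fixed distance from these hyperplanes, the contour can be kept at a fixed distance from the poles. This gives an exponential bound. By the maximum principle, the integral is moderate.

By \eqref{psieq} and Lemma \ref{lem:exp}, $\psi$ has asymptotic expansions at $\pm\infty$. Hence so does $K_k$, with exponents independent of $\be$. Integrating them term by term over $|\Re u|>1+\max|\Re\be_j|$ continues the integral meromorphically in $\alpha$. The poles in $\alpha$ do not depend on $\be$, and the bounds persist locally uniformly. It therefore suffices to prove i)--iv) and b) for $0<\Re\zeta<1$. Convergence in this strip is shown in Subsection \ref{sub:growth}.

\subsection{The equations i), ii) and iii)}

For i), write $K_k(u)=c(\be_k-u)\prod_{l<k}b(\be_l-u)\prod_l\psi(\be_l-u)$. We must show that $\cI_\ga[P]$ satisfies i) with $R$. If $\ve_j=\ve_{j+1}=+$, the integrand is symmetric in $\be_j,\be_{j+1}$. If the two signs differ, the equation holds under the integral. With $A=\be_{j+1}-u$ and $B=\be_{j\,j+1}$, it reduces to
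\[
[\ii\pi-A][\ii\pi-B]=[A][B]+[\ii\pi][\ii\pi-A-B],\qquad
[A+B][\ii\pi-B]=[B][\ii\pi-A-B]+[\ii\pi][A].
\]
If both signs are $-$, call $u,v$ the corresponding variables. Up to a factor symmetric in $u,v$ and in $\be_j,\be_{j+1}$, the integrand is $P$ times $[\ii\pi-\be_{j+1}+u][\be_j-v][\ii\pi-u+v]$. Exchanging the rapidities changes this product by $[\be_{j\,j+1}][\ii\pi+u-v][\ii\pi-u+v]$. That is symmetric in $u,v$, so it integrates to zero against $P$.

For ii), the product of the $\FF$ is unchanged. If $\ve_1=+$, the two sides have the same integrand, and the prefactor gives $e^{\ii\pi\ga}$. If $\ve_1=-$, also shift $u_1$ by $2\pi\ii$. Then $K_1$ becomes the function $K_n$ of the rotated rapidities, and the exponentials give $e^{-\ii\pi\ga}$. Each $[\ii\pi-u_{1b}]$ becomes $-[\ii\pi-u_{b1}]$, and these signs cancel against moving $u_1$ to the last place in $P$.

Equation iii) follows by translating the $u_a$, since $f_m$ has degree $s$.

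\subsection{The breather poles}

By \eqref{pinch}, the poles with $0\le\Im\be_{12}\le\pi$ are at $\be_{12}=\ii(\pi-r\xi)$. Let $0<r<\ka$ and suppose that $2\ka\notin\N$. Then $-\ii\pi+\ii r\xi\notin\ii\pi\pm\LL$, so $\cI_\ga[P](\be_2,\be_1,\dots)$ is regular there. By i), the pole comes from $R_{12}(\be_{12})$. It is simple, and the residues of $b$ and $c$ have ratio $(-1)^r$. This is the form required in b). The case $2\ka\in\N$ follows by continuity in $\xi$.

\subsection{The kinematic pole equation iv)}

\begin{lemma}\label{lem:res}
The pole of $\Phi_\ga[P]$ at $\be_j=\be_{j+1}+\ii\pi$ is at most simple. Suppose that, at a generic point of this hyperplane,
\[
P(u_1,\dots,u_{m-1},\be_j)=0,\qquad P(u_1,\dots,u_{m-1},\be_{j+1})=P^\flat(u_1,\dots,u_{m-1})\prod_{a<m}\sinh(u_a-\be_{j+1}).
\]
Then $-\ii\Res_{\be_j}\Phi_\ga[P]=\mathsf C_{j\,j+1}\otimes\Phi_\ga[P^\flat]$, the last factor depending on the other rapidities.
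\end{lemma}

\begin{proof}
The contour of $u_a$ is pinched at $\be_j$ if $k_a\le j$, at $\be_j-\ii\pi$ if $k_a\in\{j,j+1\}$, and at $\be_j-2\pi\ii$ if $k_a\ge j+1$. These three poles are simple, because $\ii\pi\notin\LL$. Move the contours across them. Every term with two residues vanishes identically. Indeed, either the two variables agree modulo $2\pi\ii$ and $P=0$, or $u_{ab}=\ii\pi$ with $a<b$ and $[\ii\pi-u_{ab}]=0$. Terms with one residue have a simple pole, and the term with none is regular.

Put $\be=\be_{j+1}$. Under the hypothesis, only a residue at $u_a=\be_j-\ii\pi$ contributes. There is none if $\ve_j=\ve_{j+1}=+$. If both signs are $-$, there are two. They cancel by the antisymmetry of $P$, since on the hyperplane
\[
K_{j+1}(v)[\ii\pi-\be+v]=K_j(v)[\ii\pi-v+\be].
\]

Let the signs be opposite. In either order, the two colliding poles contribute $-2\pi\rho^2$ to $-\ii\Res$, and the exponentials contribute $e^{\ii\pi\ga/2}$. Each other variable $v$ acquires one of the factors
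\[
\psi(\be+\ii\pi-v)\psi(\be-v)[\ii\pi-v+\be]\sinh(v-\be),\qquad
\psi(\be-\ii\pi-v)\psi(\be-2\pi\ii-v)[\ii\pi-\be+v]\sinh(\be-v).
\]
Both equal $c_0$, by \eqref{psieq}. Each other rapidity, with $\theta=\be_l-\be$, acquires $\FF(\theta-\ii\pi)\FF(\theta)\psi(\theta-2\pi\ii)$ or $\FF(\ii\pi-\theta)\FF(-\theta)\psi(\theta)$. Both equal $1$, by \eqref{psi}. The normalisation in \eqref{int} absorbs the constants.
\end{proof}

Now let $\be_1=\be_2+\ii\pi$, and let $P^\flat_f$ be the polynomial \eqref{Pf} built from $f_{m-1}$ and $\be_3,\dots,\be_n$. Then
\begin{equation}\label{link}
P_f(u_1,\dots,u_{m-1},\be_i)=P_f^\flat(u_1,\dots,u_{m-1})\prod_{a<m}\sinh(u_a-\be_i),\qquad i=1,2 .
\end{equation}
Indeed, both sides lie in the window, so it is enough to compare them at the nodes. They vanish if some $u_a$ is $\be_1$ or $\be_2$, and they agree at the other nodes by \eqref{susy}.

As the pole is simple, we may freeze the coefficients of $P_f$ at the given point. The terms of \eqref{Pf} with $1,2\in M$ vanish there. So $P_f=P'+P''$, where $P'$ collects the terms with $1\notin M$ and vanishes at $u_m=\be_1$, while $P''$ vanishes at $u_m=\be_2$. By \eqref{link} and Lemma \ref{lem:res}, $P'$ gives the first term of iv). For $P''$, i) and ii) give
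\[
\Phi_\ga[P''](\be_1,\dots,\be_n)=\Phi_\ga[P''](\be_3,\dots,\be_n,\be_2,\be_1-2\pi\ii)\,e^{\ii\pi\ga\sg_1^z}S_{2n}(\be_{2n})\cdots S_{23}(\be_{23}).
\]
Lemma \ref{lem:res} applies to the last two arguments. The residue is now taken in the second of them, which changes its sign. This is the second term of iv), and part (1) is proved.

\subsection{Growth at large rapidity}\label{sub:growth}

First let $0<\Re\zeta<1$. Put $\be_1=T\in\R$, and fix the other rapidities, real and distinct. Take for $\mathscr C$ the real line with bounded detours near the $\be_j$. Expand \eqref{Pf} into products $\prod_aL_{j_a}(u_a)$ with distinct $j_a$. Let $\iota=1$ if some $j_a$ equals $1$, and $\iota=0$ otherwise.

The factors independent of $u$ in such a term of $P_f$ are $O(e^{(d_+-m/2-\iota/2)T})$ as $T\to+\infty$. As $T\to-\infty$ they are $O(e^{(K_0-m/2)|T|})$, with $K_0$ independent of $n$. With $t_a=\Re u_a$, the rest of the integrand is $O(e^{W})$, where
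\[
W=\sum_a\Big\{\Big(\frac{\ka q+1}2-\Re\zeta\Big)t_a-\frac\ka2|t_a-T|-\frac\ka2(n-1)|t_a|-\frac12\big|t_a-T\mathbf 1_{j_a=1}\big|\Big\}+\ka\sum_{a<b}|t_a-t_b| .
\]
This function is linear once the order of $0,T,t_1,\dots,t_m$ is fixed. When the $r$ largest variables move to the right of $0$ and $T$, its slope is $-r(\Re\zeta+\ka r)$. When the $r$ smallest move to the left, its slope is $-r(1-\Re\zeta+\ka q+\ka r)$. The integral therefore converges, even for $-\ka<\Re\zeta<1+\ka$. It is $O(|T|^me^{\max W})$, where the maximum is over $t\in\{0,T\}^m$.

If $r$ of the $t_a$ equal $T$, then
\begin{align*}
W/T&\le-\tfrac12\ka m+(\tfrac12-\Re\zeta)r-\ka r(r-1)-\tfrac12|r-\iota|\le\tfrac12(\iota-\ka m)&&(T>0),\\
W/|T|&\le-\tfrac12\ka m+(\Re\zeta-\tfrac12-\ka q)r-\ka r(r-1)-\tfrac12|r-\iota|\le\tfrac12(1-\ka m)&&(T<0).
\end{align*}
Including the prefactor $e^{\ga T/2}$, we find $\cI_\ga[P_f]=O(T^me^{T\Re e_+})$ as $T\to+\infty$. Since $0<\Re(e_+-e_-)<1$, \eqref{class} places all the exponents in $E_n(\ga,d)$. In the same way the exponents at $-\infty$ lie in
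\begin{equation}\label{minus}
\bigcup_{\ve=\pm}\big(\ve\ga/2+\eta n_{-\ve}-d'+\Gamma_+\big),
\end{equation}
with an integer $d'$ independent of $n$, of $f\in V$, and of $\ga$ in the strip.

Now let $\ga$ be arbitrary, and let $G_{\ga'}=\cI_{\ga'}[P_{f(\ga')}]$ be regular at $\ga'=\ga$. Choose a circle centred at $\ga$, a fraction $\vartheta>0$ of which lies in the strip just treated. Multiply $G_{\ga'}$ by a polynomial in $\ga'$, equal to $1$ at $\ga$, to remove its poles in the closed disc. Put
\[
w_N(T,\ga')=\prod_{\ve=\pm}\ \prod_{a,b=0}^N\big(\partial_T-e_\ve(\ga')+a+b\ka\big)^{M_N}G_{\ga'} ,
\]
where $M_N$ exceeds the degrees allowed by Lemma \ref{lem:exp}. By Cauchy's estimates, $w_N=O(e^{KT})$ uniformly on the disc, with $K$ independent of $N$. Taking $K$ large, we have $w_N=O(e^{(K-N\min(1,\ka))T})$ at each point of the circle inside the strip. The subharmonicity of $\log|w_N|$ in $\ga'$ and Fatou's lemma give
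\[
\limsup_{T\to+\infty}T^{-1}\log|w_N(T,\ga)|\le K-\vartheta N\min(1,\ka).
\]
As $N$ is arbitrary, every exponent of $G_\ga$ lies in $E_n(\ga,d)$. The same argument extends \eqref{minus} to $G_\ga$. Multiplying by $\prod\FF(\be_{jk})\asymp e^{\eta(n-1)|T|/2}$ gives a growth rate independent of $n$. This proves part (2).

\subsection{Injectivity}

Fix $0<\Re\zeta<1$ and distinct real $\be_j$, and let $\Im\ga\to+\infty$. Lower each contour to a horizontal line below $\Im u=-\pi$ that avoids the poles. Because of the factor $e^{-\ga u}$, the new integrals and the residues at non-real points tend to zero. The real poles of $K_k$ that are crossed are the $\be_l$ with $l\ge k$. Label the components by the set $M$ of positions of the minus signs. Up to the normalising constant in \eqref{int},
\[
\cI_\ga[P_f]^M=\sum_{M'}A_{MM'}(\be)\,e^{\frac\ga2\sum_j\be_j-\ga\sum_{l\in M'}\be_l}\,f_m(z_{M'}\,|\,z_{M'^c})+o(1).
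\]
The matrix $A$ does not depend on $\ga$. Its entry vanishes unless $M'=M$ or $\sum_{l\in M'}l>\sum_{k\in M}k$. Its diagonal entries are non-zero, since $\psi$ has no zeros off $\ii\R$. So $A$ is invertible. The moduli of the exponentials do not depend on $\Im\ga$.

An element of the finite-dimensional space $V$ is determined by finitely many values $f_m(z_{M'}|z_{M'^c})$. Hence, for large $\Im\ga$, it is determined by finitely many values of $\Psi_\ga[f]$. This proves part (3). \qed

\end{document}
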